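# Recognizing and Embedding Near-Optimal 2- and 3-Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2-planar graph on $n$ vertices has at most $5n-10$ edges, and a 3-planar graph has at most $5.5n-11$. Förster, Kaufmann and Raftopoulou recognize in linear time the simple 2-planar graphs that attain the first bound. We consider simple graphs that fall short of either bound by any number $d$ of edges. For $k\in\{2,3\}$ we test $k$-planarity, and construct a drawing, in time $O(n)+2^{O(d/\log d)}$. The dependence on $d$ is optimal under the Exponential Time Hypothesis. We also show that recognizing optimal 2-planar graphs is NP-complete when non-homotopic parallel edges and self-loops are allowed.

## 1 Introduction

A graph is *$k$-planar* if it has a drawing with at most $k$ crossings on each edge. For $k\in\{2,3\}$ and $n\ge3$ vertices, such a graph has at most $c_k(n-2)$ edges, where $c_2=5$ [17] and $c_3=11/2$ [16]. Bekos, Kaufmann and Raftopoulou [4] showed that the multigraphs attaining these bounds arise by adding diagonals to the faces of pentangulations and hexangulations. Büngener and Kaufmann [7] proved that every sufficiently dense drawing contains many such faces.

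Testing $k$-planarity is NP-complete for every $k\ge1$ [12, 19]. Structural parameterizations are studied in [2, 11], and [2] gives a $2^{O(n)}$-time test for 1-planarity. The densest graphs are easier to recognize. Brandenburg [6] gave a linear-time algorithm for optimal 1-planar graphs, and Förster, Kaufmann and Raftopoulou [9] gave one for simple 2-planar graphs with exactly $5n-10$ edges. The latter paper asks about the densest simple 2-planar graphs with $n\not\equiv2\pmod3$, about simple optimal 3-planar graphs, and about non-simple optimal 2-planar graphs.

**Our contribution.** The *deficiency* of a graph with $n$ vertices and $m$ edges is $d=c_k(n-2)-m$. For $k\in\{2,3\}$ we recognize and embed simple $k$-planar graphs in time $O(n)+2^{O(d/\log d)}$ (Theorem 1). The main theorem of [9] is the case $k=2$, $d=0$. The first two questions above concern $d=O(1)$ [16, 17], so both have linear-time solutions.

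Under the Exponential Time Hypothesis (ETH), the exponent $d/\log d$ cannot be improved (Theorem 2). The third problem is NP-complete (Theorem 3).

The algorithm shrinks the input to size $O(d+1)$ by a finite set of replacement rules, in the manner of [1]. As in [3], an irrelevant-vertex argument bounds the size of the replacements. The main new step is Lemma 4.1, which shows that the irregular parts of a drawing cannot obstruct all of logarithmically many nested cycles. The rules do not depend on $d$. We prove that they exist but do not list them, and the constants are very large.

**Paper organization.** Section 2 fixes the terminology. Section 3 compares two drawings locally, and Section 4 finds a cycle along which they agree. Section 5 contains the algorithm, Section 6 the lower bounds, and Section 7 open problems. Statements marked $(\ast)$ are proved in the appendix.

## 2 Preliminaries

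Fix $k\in\{2,3\}$ and write $c=c_k$. Drawings are on the sphere, and graphs are simple unless stated otherwise.

**Instances.** An *instance* is a graph with a family of vertex triples, called *plates*. For $k=3$ there are no plates. In a *drawing* of an instance, each edge is crossed at most $k$ times, and each plate is a point joined to its three vertices by uncrossed curves. The *weight* $w(P)$ of an instance $P$ is its number of edges and plates, and
$$\delta(P)=c|V(P)|-w(P).$$
For a graph, $\delta=d+2c$.

**Faces.** For $k=2$, a *star* consists of five edges drawn like the diagonals of a convex pentagon. For $k=3$, it consists of eight edges drawn like the diagonals of a convex hexagon, with one long diagonal omitted. A *tile* $\langle v_1,\dots,v_{k+3}\rangle$ is a star crossed by no other edge, together with uncrossed *sides* joining consecutive corners.

A *face* is a tile, or a plate together with three uncrossed sides joining its vertices. It occupies a disc bounded by its sides, and is *empty* if this disc contains nothing else. A vertex is *regular* if empty faces cover a neighborhood of it.

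A diagonal determines its tile, and any three corners of a pentagon span a diagonal. This gives the following.

**Property 2.1.** *An edge of two tiles is a side of both. For $k=2$, two tiles share at most two vertices, and if they share two, these are the ends of a common side.*

**Pieces.** A *piece* is an instance $P$ with $t\ge0$ designated *boundary* vertices. Its *complexity* is $\tau(P)=\delta(P)+t$. A *context* is any graph, possibly with plates, that shares only boundary vertices with $P$.

A *pattern* of $P$ lists in order the at most $k$ crossings on each edge. A crossing with an edge of $P$ names that edge, while a crossing with the context is an anonymous *stub*. Whether a pattern and matching crossing lists of a context are realized by a drawing is a planarity question: replace each plate by a claw and each crossing by a wheel with four spokes.

A pattern $A'$ *replaces* a pattern $A$ if its stubs are among those of $A$, and all crossing lists of contexts that are realizable with $A$ are realizable with $A'$, once the unused stubs are deleted. Two pieces are *equivalent* if

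- they have the same boundary, the same edges between boundary vertices, and the same $\delta$; and
- every pattern of either is replaced by a pattern of the other.

Exchanging equivalent pieces inside a larger piece gives an equivalent piece. A drawable piece is *minimum* if no equivalent piece has fewer vertices.

A pattern or drawing of $P$ is *tidy* if the following hold, where stubs count as crossings.

- **(T1)** Two edges of $P$ share at most one point.
- **(T2)** The edges of a star have no further crossings.
- **(T3)** An edge of $P$ joining consecutive corners of a star, or two vertices of a plate, is uncrossed.

A subdrawing of a tidy drawing is tidy, and its faces are faces of the whole drawing, though perhaps not empty ones.

**Lemma 2.1 $(\ast)$.** *Every realizable pattern is replaced by a tidy pattern of the same piece.*

The next lemma follows from the density theorems of [7].

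**Lemma 2.2 $(\ast)$.** *Take a tidy drawing, possibly extended by new tiles that cross no old edge and create no homotopic parallel edges. If the result has $n\ge3$ vertices and weight $c(n-2)-d$, then $d\ge0$ and $O(d)$ vertices are irregular. In particular, none is irregular if $d=0$.*

**Lemma 2.3.** *For every $\tau$, the maximum number $\sigma(\tau)$ of vertices in a minimum piece of complexity at most $\tau$ is finite.*

*Proof.* Realize a tidy pattern and erase the context. An edge with a regular end carries no stub, so there are $O(\tau)$ stubs by Lemma 2.2. The graph encoding the pattern therefore meets its context in $O(\tau)$ terminals.

Planarity is definable in monadic second-order logic. Hence graphs with boundedly many terminals fall into finitely many classes with respect to the planarity of unions [8]. By Lemma 2.1, the equivalence class of a piece is determined by its boundary, the edges there, its $\delta$, and the set of classes of its realizable tidy patterns. These data take finitely many values. ∎

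## 3 Comparing Two Drawings

A *nest of depth $g$* in a piece $P$ is a subinstance $\Delta$ with a drawing $\Gamma$ in which empty faces tile a closed disc, subject to the following conditions.

- There are disjoint cycles $C_0,\dots,C_g$ of sides, bounding subinstances $\Delta_0\subset\dots\subset\Delta_g=\Delta$.
- Every vertex of $\Delta$ off $C_g$ is a non-boundary vertex and has all its edges and plates in $\Delta$.
- If $k=3$, then $\Delta_i$ consists of a hexagon of the honeycomb lattice and the first $i$ rings of hexagons around it.

Let $\Gamma'$ be any tidy drawing of $P$. An edge is *settled* if in $\Gamma'$ it is a diagonal of a tile or a side of two faces. *Twins* are non-boundary vertices that lie in no plate and have the same closed neighborhood. Exchanging their names turns a pattern into one that replaces it.

**Lemma 3.1.** *Twins can be exchanged in $\Gamma'$ so that the following holds. Every tile $T$ of $\Delta_{g-2}$ whose edges are all settled has the vertex set of a tile of $\Gamma'$.*

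*Proof.* First let $k=3$. A diagonal of $T$ lies in a tile $T'$ of $\Gamma'$, which is the union of two 5-cliques sharing four vertices. Each clique has a crossing in $\Gamma$, and hence four vertices in one hexagon. A vertex outside a hexagon is adjacent to at most three of its corners. So both cliques lie in the same hexagon, which is $T$. No exchange is needed.

Now let $k=2$. Exchange twins so as to maximize the number of tiles of $\Gamma$ whose vertex sets are tiles of $\Gamma'$. Suppose that $T=\langle a,w_1,w_2,w_3,w_4\rangle$ violates the lemma. This 5-clique has a crossing in $\Gamma'$, so four of its vertices, say $W=\{w_1,\dots,w_4\}$, lie in a tile $T'=\langle b,u_1,u_2,u_3,u_4\rangle$ of $\Gamma'$. Here $\{u_1,\dots,u_4\}=W$ and $b\ne a$. Call a vertex *external* if it is not in $W\cup\{a,b\}$. We use Property 2.1 throughout.

In $\Gamma$, the edges $bw_i$ cut the outside of $T$ into regions $R_{12},R_{23},R_{34},R_a$. Region $R_{ij}$ borders $w_iw_j$, and $R_a$ borders $a$. If $bw_i$ is crossed, let $M_i$ be its tile.

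Let $x$ be an external common neighbor of $a$ and $w_2$. The edge $xa$ crosses neither $bw_2$ nor $bw_3$, and at most one of $bw_1,bw_4$. The edge $xw_2$ crosses neither $bw_2$ nor $bw_4$, and at most one of $bw_1,bw_3$. Thus $x$ has one of three types:

- $(\alpha)$ $x\in R_{12}$ and $x,a\in M_1$;
- $(\beta)$ $x\in R_a$ and $x,w_2\in M_1$;
- $(\gamma)$ $x\in R_{34}$, with $x,w_2\in M_3$ and $x,a\in M_4$.

Types $\alpha$ and $\beta$ cannot both occur, and at most one vertex has type $\gamma$. The external common neighbors of $a$ and $w_3$ have the mirrored types $\alpha',\beta',\gamma'$. Since the edges $au_i$ are settled, the same classification applies in $\Gamma'$. It shows:

$(\dagger)$ Every external common neighbor of $b$ and $u_2$, or of $b$ and $u_3$, is adjacent to $a$.

We claim that $\Gamma$ contains the following configuration, which is essentially the CROSS-BAT of [9].

$(\ddagger)$ We have $a\in M_1\cap M_4$, and some tile $C$ consists of $b,w_2,w_3$, an external vertex of $M_1$, and an external vertex of $M_4$.

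Assume that $(\ddagger)$ fails.

*Step 1: the tiles $M_1$ and $M_4$.* The edge $aw_2$ is crossed in $\Gamma$, so it is not a side of a plate. Being settled, it lies in a tile of $\Gamma'$, which has two external vertices $x,y$. Likewise, $a$ and $w_3$ have two adjacent external common neighbors.

Suppose that $y$ has type $\gamma$. If $x$ has type $\alpha$, then $xy$ crosses $bw_2$ and $bw_3$, so $C=M_3$ gives $(\ddagger)$. If $x$ has type $\beta$, then $xy$ crosses $bw_4$, so $M_4$ consists of $a,b,w_4,x,y$. Then types $\beta',\gamma'$ do not occur, and only $y$ has type $\alpha'$, a contradiction.

Hence $x,y$ both have type $\alpha$ or both have type $\beta$. Up to their order,
$$M_1=\langle p,w_1,x,y,b\rangle,\qquad \{p,q\}=\{a,w_2\},\qquad qx,qy\in E(P).$$
The mirrored statement holds for $M_4$.

*Step 2: $w_1w_4$ is a side of $T'$.* Suppose that $w_2\in\{u_2,u_3\}$. Then $bw_2$ is not a side of a plate. It is not a diagonal of $M_1$ either, so it lies in a tile $C\ne M_1$ of $\Gamma$. By $(\dagger)$, two external vertices of $C$ are common neighbors of $a$ and $w_2$. At most one of them lies in $M_1$, and only if $w_2\notin M_1$. So they have types $\alpha$ and $\gamma$. Thus $C=M_3$, and $(\ddagger)$ holds, contrary to our assumption.

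Symmetrically, $w_3\notin\{u_2,u_3\}$. Therefore $w_1w_4=u_2u_3$.

*Step 3: a contradiction.* The edge $w_1w_4$ is settled and is not a side of a plate. So it lies in a second tile of $\Gamma'$, and $w_1,w_4$ have two external common neighbors.

In $\Gamma$, the cycle $(q,w_1,x,y)$ bounds an open region $\Omega$ that avoids $T$, $M_1$ and $M_4$. An edge at $w_1$ outside $T\cup M_1$ can leave $\Omega$ only by crossing both $qx$ and $qy$. Its tile would then share $w_1,x,y$ with $M_1$. Thus every external neighbor of $w_1$ lies in $M_1$ or $\Omega$.

Similarly, every external neighbor of $w_4$ lies in $M_4$ or in the mirrored region $\Omega'$. The two regions are disjoint: their boundaries do not cross, and $w_1,w_4$ each lie in the closure of only one of them. So all external common neighbors lie in $(M_1\cap M_4)\setminus\{b\}$, which has at most one vertex. This contradiction proves $(\ddagger)$.

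Now $T,M_1,M_4$ surround $a$, while $C,M_1,M_4$ surround $b$. Hence $a,b$ are twins, and only $T$ and $C$ contain exactly one of them. The set $V(C)$ is not a tile of $\Gamma'$, as it shares exactly three vertices with $T'$. Exchanging $a$ and $b$ thus gains $T$ and loses nothing, contrary to maximality. ∎

## 4 Identifying a Common Cycle

Let $\Gamma'$ be as in Lemma 3.1. A tile of $\Gamma$ is *good* if it is a tile of $\Gamma'$ with the same sides, and *bad* otherwise. A vertex of $\Delta_{g-1}$ is *good* if it lies in no bad tile. These notions depend only on the pattern of $\Gamma'$.

**Observation 4.1.** *Let $i<g$. A path of good vertices on $C_i$ is uncrossed in $\Gamma'$. The other edges and plates of $\Delta_i$ leave it on one side, and all remaining edges and plates leave it on the other.*

Indeed, the sides of the faces around a good vertex form an uncrossed subdivided wheel. Its embedding is unique up to reflection, and it determines the sector containing each star or plate. Consecutive good vertices share a face, so their orientations agree.

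**Lemma 4.1.** *There is a constant $\kappa$ such that, if $g\ge\kappa\log(\delta(P)+2)$, then some $C_i$ with $3\le i<g$ has only good vertices.*

*Proof.* Let $K_i$ count the bad tiles in $\Delta_i$, and let $f_i$ count those meeting $C_i$.

Let $2\le i<g$. Take a subdrawing of $\Gamma'$ containing $\Delta_i$, possibly extended by tiles that meet it only in $C_i$. If it has $z$ irregular vertices, then
$$K_{i-2}=O(z).\tag{1}$$
To see this, note that an edge of $\Delta_{i-1}$ with a regular end is settled, and only $O(z)$ edges have two irregular ends. By Lemma 3.1, all but $O(z)$ tiles of $\Delta_{i-1}$ have the vertex set of a tile of $\Gamma'$. If this holds for a tile and all tiles sharing a side with it, then its sides are uncrossed by Property 2.1 and (T3), so it is good. This proves (1). In particular, Lemma 2.2 applied to $\Gamma'$ gives $K_{g-3}=O(\delta(P))$.

If sides count one half, a face with $p$ sides has weight $c(p-2)/2$. Euler's formula therefore gives
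$$\delta(\Delta_i)=c+\tfrac{c-1}{2}|C_i|.\tag{2}$$

Suppose that $f_i\ge1$. The good vertices of $C_i$ form $O(f_i)$ paths, which cover all but $O(f_i)$ of its edges. Restrict $\Gamma'$ to $\Delta_i$. By Observation 4.1, each path has a free strip along one side.

In each strip, add a new vertex and a fan of tiles around it, each tile using $k+1$ consecutive edges of the path. A new diagonal may be parallel to an old edge. The two are not homotopic, since the diagonal has corners of its tile on both sides. Each tile adds at least $(c-1)(k+1)/2$ edges, so by (2) the extended drawing has $\delta=O(f_i)$. Lemma 2.2 and (1) give $K_{i-2}\le\lambda f_i$ for an absolute constant $\lambda$.

The tiles meeting $C_i$ lie in $\Delta_{i+1}$ but not in $\Delta_{i-2}$. Hence
$$K_{i+1}\ge K_{i-2}+\max\{1,K_{i-2}/\lambda\}.$$
If no $f_i$ with $3\le i<g$ vanishes, then $K_{g-3}$ is exponential in $g$. For large $\kappa$ this contradicts $K_{g-3}=O(\delta(P))$. ∎

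**Corollary 4.1.** *Let $k=2$. Suppose that $P$ has a nest of depth at least $\kappa\log(\delta(P)+2)$ with two or more vertices strictly inside $C_0$. Then $P$ is not minimum.*

*Proof.* Delete everything strictly inside $C_0$. Add one vertex joined to all of $C_0$, and make each triangle of this wheel a plate. The new piece $P^*$ is smaller and has a nest with the same cycles. By (2), it has the same $\delta$.

Given a realizable pattern of $P$, make it tidy, exchange twins, and take $C_i$ from Lemma 4.1. In every realization, in every context, $C_i$ is uncrossed. All of $\Delta_i$ lies on one side, and everything else attached to $C_i$ lies on the other. Any unrelated component on the side of $\Delta_i$ can be moved away. We may therefore substitute the drawing of $\Delta_i^*$ from its nest. The resulting pattern of $P^*$ does not depend on the realization. The converse is symmetric. ∎

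**Corollary 4.2.** *Let $k=3$. There is a constant $g_0$ such that, if $G$ contains the graph of a nest of depth $g_0$ as a subgraph, then its central hexagon is a tile, with the same sides, in every tidy drawing of $G$.*

*Proof.* Restrict the drawing to $P=\Delta$. By (2), $\delta(P)=O(g_0)$, so Lemma 4.1 applies for large $g_0$. The good cycle $C_i$ has length $12i+6$. After restricting to $\Delta_i$, we can thus fill its free side completely with hexagonal tiles. The result has deficiency zero. Lemma 2.2 and (1) give $K_{i-2}=0$. ∎

## 5 The Recognition and Embedding Algorithm

In the main theorem, $\log d$ stands for $\log(d+2)$.

**Theorem 1.** *Let $k\in\{2,3\}$, and let $G$ be a simple graph with $n\ge3$ vertices and $c_k(n-2)-d$ edges, where $d\ge0$. In time $O(n)+2^{O(d/\log d)}$ one can decide whether $G$ is $k$-planar and, if it is, compute a $k$-planar drawing.*

The drawing is given by the rotations and the crossing lists. Section 5.1 develops the replacement rules, and Section 5.2 applies them.

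### 5.1 Reducible Sets

**Lemma 5.1.** *For $k=2$, we have $\sigma(\tau)=O(\tau^{1.95})$.*

*Proof.* Let $P$ be minimum with large complexity $\tau$, and planarize a tidy drawing of it. We claim that this plane graph has treewidth $O(\sqrt\tau\log\tau)$.

A planar graph has a grid minor of side linear in its treewidth [18]. Only $O(\tau)$ vertices of $P$ are irregular or on the boundary. If the claim fails for a sufficiently large constant, then some subgrid bounds a disc that avoids all these vertices and contains a large multiple of $\log\tau$ disjoint nested cycles.

Start with a face at the center of this disc. Repeatedly add all faces meeting the current region and fill the holes. The interior stays connected, so the boundary is a cycle, and each step passes only boundedly many of the nested cycles. We obtain a nest that contradicts Corollary 4.1. This proves the claim.

Consequently, the edges, plates and isolated vertices of $P$ have a branch decomposition of width $z=O(\sqrt\tau\log\tau)$. Root it. Each subtree defines a piece, whose boundary consists of its old boundary vertices and the vertices it shares with the rest. Complexity is subadditive, and complementary pieces have total complexity $\tau+O(z)$.

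A lowest subtree of complexity above $\tau/3$ has complexity at most $2\tau/3$. Its complement has complexity at most $0.7\tau$. Both pieces are minimum, so $\sigma(\tau)\le2\sigma(0.7\tau)$ for large $\tau$. Lemma 2.3 supplies the base case, and $\log2/\log(10/7)<1.95$. ∎

For a set $U$ of non-boundary vertices, let $P_U$ consist of $U$ and the edges and plates meeting it. Its boundary is the set $N(U)$ of its other vertices. Call $U$ *$r$-reducible* if it is connected through edges and plates, and $P_U$ is drawable, has at most $r$ vertices, and is not minimum.

**Lemma 5.2.** *For $k=2$, there is a constant $r_2$ such that every drawable piece $P$ with $n>r_2\tau(P)$ vertices has an $r_2$-reducible set.*

*Proof.* Let $\rho$ be a large constant and $r_2=2\rho$. Apply the planar separator theorem recursively [14] to the planarization of a tidy drawing. This gives a set $X$ of $O(n/\sqrt\rho)$ vertices such that the components $U_j$ of $P-X$ have at most $\rho$ vertices. Add the boundary and irregular vertices to $X$, which preserves this bound.

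Faces are cliques, so the faces meeting different components form regions with disjoint interiors. Hence the bipartite adjacency graph between the components and $X$ is planar. The boundary of each region contains a cycle, so $|N(U_j)|\ge3$. Euler's formula gives $\sum_j|N(U_j)|\le6|X|$. As $X$ induces weight at most $5|X|$,
$$\sum_j\tau(P_{U_j})\le\delta(P)+6\sum_j|N(U_j)|=O(n/\sqrt\rho).$$

Some component $U$ therefore has $1\le\tau(P_U)=O(|U|/\sqrt\rho)$. Thus $|U|=\Omega(\sqrt\rho)$ and $\tau(P_U)=O(\sqrt{|U|})$. For large $\rho$, Lemma 5.1 gives $\sigma(\tau(P_U))=O(|U|^{0.975})<|U|$, and $P_U$ has at most $2\rho$ vertices. ∎

**Lemma 5.3.** *Fix $k$ and $r$. In linear time, a piece can be transformed into an equivalent one without $r$-reducible sets. Any pattern of the result can be converted, in linear time, into a replacing pattern of the original.*

*Proof.* A finite table stores a smaller equivalent for each non-minimum drawable piece on at most $r$ vertices, together with the conversion of patterns.

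Keep a queue of vertices, initially all of them. Vertices of an $r$-reducible set have bounded degree, so in constant time we can find and replace such a set containing a given vertex, if there is one. After a replacement, enqueue the vertices of the new piece, since no other incidences have changed. Each replacement lowers the number of vertices, so the total time is linear. To convert a pattern, undo the replacements in reverse order, with one table lookup each. ∎

### 5.2 Recognition Algorithm

We need two further lemmas. The first solves the reduced instance. Its proof groups isomorphic components, an idea of Bodlaender, Nederlof and van der Zanden [5].

**Lemma 5.4 $(\ast)$.** *Let each of the $N$ edges of a multigraph without isolated vertices have a crossing budget in $\{0,1,2,3\}$. A drawing within these budgets can be found, if one exists, in time $2^{O(N/\log N)}$.*

For $k=3$, a *center* is the central hexagon of a nest of depth $g_0$ whose vertices all have degree at most 12.

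**Lemma 5.5 $(\ast)$.** *For $k=3$, there is a constant $r_3$ such that every 3-planar graph $G$ with $n$ vertices and no $r_3$-reducible set has at least $n/2-O(\delta(G))$ centers.*

*Proof of Theorem 1.* Let $k=2$. Regard $G$ as a piece with empty boundary and apply Lemma 5.3 with $r_2$. If more than $r_2(d+10)$ vertices remain, reject by Lemma 5.2. Otherwise apply Lemma 5.4, treating plates as claws with budget zero. Convert the pattern back and embed it with a linear-time planarity algorithm.

Let $k=3$. Apply Lemma 5.3 with $r_3$, and call the result $G$ again. Find all centers by searches of bounded size, and let $f$ be their number. Reject if $f$ violates Lemma 5.5.

Replace the diagonals of each center by a new vertex, six spokes and six plates. Let $P$ consist of these plates and their sides. Let $Q$ consist of the remaining edges, and take the vertices shared with $Q$ as the boundary of $P$.

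Then $G$ is 3-planar if and only if $P\cup Q$ can be drawn with budget two on $P$ and three on $Q$. One direction is Corollary 4.2. For the other, redraw every edge of $P$ without crossings along a plate. Each wheel then has its prescribed rotation, and the eight diagonals can be restored close to its spokes.

The centers account for at least $11f$ edges of $G$, so $Q$ has $O(d+1)$ edges. Now regard $P$ as a piece for $k=2$. It has at most $n+f$ vertices and weight at least $15f$. Its complexity is therefore at most $5n-10f+O(d+1)=O(d+1)$. Shrink $P$ as in the case $k=2$, apply Lemma 5.4 to its union with $Q$, and undo all the steps. ∎

## 6 Lower Bounds

The first reduction combines the identifiers of logarithmic length from [5] with uncrossable walls as in [12].

**Theorem 2.** *Let $k\in\{2,3\}$. Unless ETH fails, $k$-planarity of simple graphs cannot be decided in time $2^{o(n/\log n)}$. Since $d=O(n)$, it cannot be decided in time $2^{o(d/\log d)}n^{O(1)}$ either.*

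*Proof.* ETH excludes $2^{o(N)}$-time algorithms for 3-SAT formulas of length $N$ [13]. After replacing each variable by a cycle of implications, every literal occurs at most twice.

*A packing problem.* Items are $0/1$ vectors of length $O(\log N)$. Bins have capacity vectors with entries in $\{0,1,2\}$. Every bin must receive exactly two items, whose sum is within its capacity.

Code each variable and each clause by a distinct binary string followed by its complement. The code of a literal is that of its variable followed by $10$ or $01$. The coordinates comprise a literal field, a clause field, a token bit, a selector bit, and four conflict bits indexed by $\{1,2\}^2$.

- Each variable $x$ has four *token* items $x^1,x^2,\bar x^1,\bar x^2$. A token carries the token bit and the code of its literal. Conflict bit $(i,j)$ is set in $x^i$ and $\bar x^j$.
- For each literal $\ell$ of a clause $C$, there are two copies of a *selector* item. It carries the selector bit, the code of $C$, and the complement of the code of $\ell$.
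- The bin of $x$ has capacity 0 on the selector bit and on the zeros of the code of $x$, and capacity 1 on the conflict bits. It accepts exactly $\{x^1,x^2\}$ and $\{\bar x^1,\bar x^2\}$.
- The bin of $C$ has capacity 0 on the zeros of its code, and capacity 1 on the token bit, the selector bit and the literal field. It accepts exactly a selector for some $\ell\in C$ together with a token of $\ell$.

All other capacities are 2. Add bins of capacity 2 everywhere until there are half as many bins as items. A packing exists if and only if the formula is satisfiable, with the variable bins holding the false literals.

Insert a *guard* coordinate before and after every coordinate, with all entries and capacities zero. Let $L$ be the resulting length.

*The graph.* For each bin $j$, take a path from $s$ to $t$, called a *wall*, with inner vertices $v_{j,1},\dots,v_{j,L}$. Bin indices are cyclic, and we may assume there are at least three. If bin $j$ has capacity $h$ in coordinate $i$, join $v_{j,i}$ to $v_{j+1,i}$ by $2k$ paths of length $2+h$. These form a *rung*. For each item $a$, add a *chain* with vertices $s=p_0,p_1,\dots,p_L=t$. Its $i$-th *link* consists of $k(1+a_i)$ paths of length two from $p_{i-1}$ to $p_i$.

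Finally, make each wall edge a side of a private gadget. For $k=2$, use the dodecahedron with all diagonals of its faces. For $k=3$, use a nest of depth $g_0$, with the wall edge on its central hexagon. By Lemma 2.2 and Corollary 4.2, respectively, in every tidy drawing the gadget contains an uncrossed path between the ends of the wall edge. The graph has $O(N\log N)$ vertices.

Given a packing, draw the two chains of bin $j$ side by side between walls $j$ and $j+1$, with link $i$ crossing rung $i$. Each link path has $2k$ crossings, and each rung path has at most $k(2+h)$. Placing the inner vertices of these paths suitably gives a $k$-planar drawing.

Conversely, in a tidy drawing the walls are represented by uncrossed paths, and the rungs force their cyclic order. Each chain lies in one corridor between consecutive walls. An $s$–$t$ path in the chain has $2L$ edges and must cross all $2kL$ rung paths there. So it crosses each exactly once, with $2k$ crossings in every link.

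Each chain crosses every rung path of its corridor at least $k$ times, and a guard path allows only $2k$ crossings. Hence every corridor holds exactly two chains, and nothing else crosses a guard path. The rungs are therefore met in order, so every path of link $i$ crosses every path of rung $i$. For the two items $a,a'$ of the corridor, this gives $k(2+a_i+a'_i)\le k(2+h)$. We have a packing. ∎

Following [4], a multigraph with self-loops is *optimal 2-planar* if it has $5n-10$ edges and a 2-planar drawing without homotopic parallel edges or self-loops. By [4, Theorem 1], these are the graphs obtained from a plane multigraph whose faces are bounded by closed walks of length five by adding the five diagonals in each face. In the next proof, "face" has this meaning. Note that the degree of a vertex is three times its number of corners.

**Theorem 3.** *Recognizing optimal 2-planar multigraphs with self-loops is NP-complete.*

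*Proof.* The plane multigraph is a certificate. For hardness, let $H$ be a simple 2-connected plane graph. Deciding whether $H$ has a circulation with all values in $\{\pm1,\pm2\}$ is NP-complete, by duality with planar 3-colorability [10].

*Construction.* Take the barycentric subdivision of $H$, and subdivide once more each edge at a face center. All faces are now induced 5-cycles. Fill each with a dodecahedron, glued along one of its faces. Call the result $F$, and add all diagonals of its pentagons. The halves of the edges of $H$ are the *flow edges*. No two of them lie in a triangle.

Every 5-clique is a pentagon of $F$. Indeed, it contains a crossing, so four of its vertices lie in a pentagon. The fifth belongs to the same dodecahedron, where a vertex outside a pentagon is adjacent to at most three of its corners.

Give every flow edge multiplicity nine. At each vertex $u$ on $D\ge1$ flow edges, add $5D$ loops and $3D$ *buds*. A bud has new vertices $x,y$, three edges $ux$, two edges $uy$, one edge $xy$, and a loop at $x$. Call this multigraph $G$.

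*From a circulation to a drawing.* Let $\varphi$ be a circulation on the flow edges with the required values. Write
$$5+\varphi(u,v)=j+j',\qquad j\in\{2,3\},\quad j'\in\{1,4\}.$$
Replace $uv$ in $F$ by three parallel edges. Place three loops in each of the two digons, so that they become faces of length five with $j$ and $j'$ corners at $u$. Inside each loop, say at $u$, put a path $u,x,y$, creating the face $(u,x,y,x,u)$.

Now add all diagonals. The pair $uv$ receives $3+4+2=9$ edges. By flow conservation, $u$ has $\sum(j+j'-2)=3D$ uncrossed loops, each with a bud, and $\sum(j+j'-3)=2D$ crossed loops. The result is $G$.

*From a drawing to a circulation.* Suppose that $G$ is optimal 2-planar. In a bud, $y$ has one corner and $x$ has two. Because of its loop, $x$ has both corners in one face. This forces the face $(u,x,y,x,u)$. All other faces contain only vertices of $F$.

If such a face repeated a vertex and contained two others, then two multiple edges would lie in a triangle. So each has five, two or one distinct vertices. A single edge lies only in faces with five distinct vertices. Hence each pentagon of $F$ occurs as a face, exactly once because it has at most one multiple edge. Its diagonals lie in no other face, so it has its original sides.

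A face on two vertices $u,v$ belongs to a flow edge. Its $j$ corners at $u$ are consecutive, since otherwise two closed curves, through $u$ and through $v$, would cross exactly once. If sides count one half, this face contributes $j(5-j)-1\in\{3,5\}$ edges $uv$. The two pentagons at $uv$ contribute one. The remaining eight edges thus come from one face with $j\in\{2,3\}$ and one with $j'\in\{1,4\}$.

Set $\varphi(u,v)=j+j'-5$. This function is antisymmetric, with values in $\{\pm1,\pm2\}$. By its degree, $u$ has exactly $5D$ corners outside the pentagons and buds, so $\sum_v\varphi(u,v)\le0$. These sums add up to zero, so each is zero. ∎

## 7 Conclusions

For simple graphs and $k\in\{2,3\}$, Theorems 1 and 2 determine, under ETH, how the cost of testing $k$-planarity grows with the deficiency. Three questions are not settled here. The reduction in Theorem 3 needs self-loops, so the case of loopless multigraphs remains open. Lemma 3.1 relies on the crossing in every 5-clique, and does not cover $k=1$. Finally, we do not resolve the recognition of 5-map graphs, which was also raised in [9].

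## References

1. S. Arnborg, B. Courcelle, A. Proskurowski, D. Seese. An algebraic theory of graph reduction. *J. ACM* 40 (1993).
2. M. J. Bannister, S. Cabello, D. Eppstein. Parameterized complexity of 1-planarity. WADS 2013; arXiv:1304.5591.
3. J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. *SIAM J. Comput.* 52 (2023).
4. M. A. Bekos, M. Kaufmann, C. N. Raftopoulou. On optimal 2- and 3-planar graphs. SoCG 2017; arXiv:1703.06526.
5. H. L. Bodlaender, J. Nederlof, T. C. van der Zanden. Subexponential time algorithms for embedding $H$-minor free graphs. ICALP 2016.
6. F. J. Brandenburg. Recognizing optimal 1-planar graphs in linear time. *Algorithmica* 80 (2018).
7. A. Büngener, M. Kaufmann. Improving the Crossing Lemma by characterizing dense 2-planar and 3-planar graphs. GD 2024; arXiv:2409.01733.
8. B. Courcelle. The monadic second-order logic of graphs I. *Inf. Comput.* 85 (1990).
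9. H. Förster, M. Kaufmann, C. N. Raftopoulou. Recognizing and embedding simple optimal 2-planar graphs. GD 2021; arXiv:2108.00665.
10. M. R. Garey, D. S. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. *Theor. Comput. Sci.* 1 (1976).
11. T. Gima, Y. Kobayashi, Y. Okada. Structural parameterizations of $k$-planarity. arXiv:2506.10717.
12. A. Grigoriev, H. L. Bodlaender. Algorithms for graphs embeddable with few crossings per edge. *Algorithmica* 49 (2007).
13. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63 (2001).
14. R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9 (1980).
15. G. L. Miller. Finding small simple cycle separators for 2-connected planar graphs. *J. Comput. Syst. Sci.* 32 (1986).
16. J. Pach, R. Radoičić, G. Tardos, G. Tóth. Improving the Crossing Lemma by finding more crossings in sparse graphs. *Discrete Comput. Geom.* 36 (2006).
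17. J. Pach, G. Tóth. Graphs drawn with few crossings per edge. *Combinatorica* 17 (1997).
18. N. Robertson, P. Seymour, R. Thomas. Quickly excluding a planar graph. *J. Combin. Theory Ser. B* 62 (1994).
19. J. C. Urschel, J. Wellens. Testing gap $k$-planarity is NP-complete. *Inf. Process. Lett.* 169 (2021).

## A Omitted Proofs from Section 2

*Proof of Lemma 2.1.* Each violation can be repaired so that the total number of crossings drops and no edge of the context gains one. Self-crossings are removed by deleting the closed subarc.

For (T1), we follow [16] and exchange the subarcs of the two edges between two common points. This can exceed the budget only if $k=3$, one of the points is a common end, and one subarc is uncrossed. In that case, route the other subarc alongside the uncrossed one.

Condition (T2) is automatic for $k=2$. For $k=3$, number the corners so that $14$ is the missing diagonal. Only $26$ and $35$ admit another crossing. Each of their segments bounds an inner cell of the star whose remaining boundary lies on edges already crossed three times. Reroute the offending segment along that boundary.

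For (T3), once (T2) holds, redraw the edge along the outline of the star or along the plate.

The crossing pattern of a star determines its drawing on the sphere up to reflection. So each repair is possible in every realization and has the same effect on the pattern. ∎

*Proof of Lemma 2.2.* We use the following results on non-homotopic drawings of loopless multigraphs with $n\ge3$ vertices and $m$ edges. A $k$-planar drawing has $m\le c(n-2)$; see [4]. Moreover, by [7]:

- A 2-planar drawing contains at least $m-\frac{13}{3}(n-2)$ configurations, each a star or the six short diagonals of a hexagon, with no vertex inside.
- A 3-planar drawing contains at least $m-5(n-2)$ stars with no vertex inside.

First eliminate the plates. Turn the point of a plate into a vertex $o$, and its curves into paths $o,x_a,a$. In each sector, draw a star close to the path $a,x_a,o,x_b,b$. This replaces one plate by four vertices and 21 non-homotopic edges, so $d$ is unchanged. In particular, $d\ge0$.

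Surround each configuration by a polygon of uncrossed arcs following its outline. The polygons have disjoint interiors. Identify homotopic arcs and extend to a triangulation of the sphere on the same vertices. It has $2(n-2)$ triangles.

For $k=3$, there are at least $(n-2)/2-d$ hexagons, leaving at most $4d$ triangles uncovered. For $k=2$, the numbers $f_5,f_6$ of pentagons and hexagons satisfy
$$f_5+f_6\ge\tfrac23(n-2)-d,\qquad 3f_5+4f_6\le2(n-2).$$
Thus $f_6\le3d$, and the pentagons leave at most $12d$ triangles uncovered.

At most $d$ arcs are homotopic to no edge, since all such arcs could be added as edges. Every other arc around a star is homotopic to an edge that is uncrossed, by (T3) or by construction.

Discard the vertices of uncovered triangles, and the corners of polygons with a missing side. Also discard the vertices of each plate whose vertex $o$ was discarded. This removes $O(d)$ vertices, and every remaining original vertex is regular. ∎

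## B Omitted Proofs from Section 5

*Proof of Lemma 5.4.* Suppose that a drawing exists. Apply the cycle separator theorem [15] to a triangulation of its subdivided planarization. We get a simple closed curve meeting the drawing in $O(\sqrt N)$ points, with at most $2N/3+O(\sqrt N)$ edges or parts of edges on either side.

Guess which vertices and edges give these points, their order along the curve and along the edges, and the division of the budgets. There are $2^{O(\sqrt N\log N)}$ choices. Make the points a vertex set $X$, padded to size at least three. A *bridge* is an edge within $X$, or a component outside $X$ with its attaching edges. We must assign each bridge to a side.

Fix a small $\varepsilon>0$. Only $O(N/\log N)$ bridges have more than $\varepsilon\log N$ edges, and we try all assignments for them.

Each remaining bridge crosses $O(\log N)$ others. So these bridges split into $O(\log N)$ classes, with no two bridges of a class crossing. Contracting the bridges of a class gives a planar graph. Hence each class has $O(\sqrt N)$ bridges with three or more attachments, and $O(\sqrt N)$ different attachment sets.

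There are $2^{O(j)}$ unlabeled 3-planar drawings with $j$ edges. Each attachment set of size at most two therefore supports $N^{O(\varepsilon)}$ types of small bridges, up to isomorphisms that fix $X$ and preserve budgets. For suitable $\varepsilon$ there are $O(N^{2/3})$ types in total. Compute the types by brute force, and discard the guess if there are too many. Otherwise, try all choices of how many bridges of each type go to each side. Altogether this gives $2^{O(N/\log N)}$ choices.

For each balanced choice, add to both sides a wheel of budget zero whose rim is $X$ in the guessed order, and recurse. In a drawing of either side, anything inside a triangle of the wheel attaches only to two consecutive rim vertices, and can be flipped across the rim. So the two drawings can be glued. A guessed crossing may become a touching, which is harmless.

For large $N$, the running time satisfies $T(N)\le2^{O(N/\log N)}T(0.7N)$, which gives the bound. ∎

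*Proof of Lemma 5.5.* Write $\delta=\delta(G)$, and take a tidy drawing with $f$ empty tiles. Euler's formula gives $6f\le3n$. By simplicity, a regular vertex lies in at least three tiles. So Lemma 2.2 gives $f\ge n/2-O(\delta)$, and only $O(\delta)$ corners are at vertices that are irregular or lie in more than three tiles.

Fix a constant $L$ much larger than $g_0$. Call an empty tile *flat* if no tile reached from it across at most $L$ sides has such a corner. All but $O(\delta)$ empty tiles are flat. We show that every flat tile is a center.

Unrolling the tiles around a flat tile gives a locally bijective map $\pi$ from the ball of radius $L$ in the honeycomb into the drawing. If $\pi$ is injective on the hexagons within distance $g_0+1$, we have the required nest.

Otherwise, two of these hexagons have the same image. This gives an orientation-preserving symmetry $\psi\ne\mathrm{id}$ of the honeycomb that moves the origin by $O(g_0)$ and satisfies $\pi\psi=\pi$ within radius $L/2$. A rotation would have its fixed point within distance $O(g_0)$, contradicting local injectivity. So $\psi$ is a translation of length $O(g_0)$.

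Let $U$ be the image of the vertices within radius $L/4$. It is connected and has $O(L^2)$ vertices. Modulo $\psi$, this ball is a segment of a cylinder of circumference $O(g_0)$. Thus the tiles meeting $U$ have only $O(g_0^2)$ vertices outside $U$, all coming from the two ends.

At least $|U|/2$ tiles meet $U$, and they have at least $11|U|/2$ edges. Hence $\tau(P_U)=O(g_0^2)$, independently of $L$.

On the other hand, $|U|=\Omega(L)$. Otherwise the images of successive balls would stop growing, and we would have a cubic hexagonal tiling of the sphere, contrary to Euler's formula. For large $L$, Lemma 2.3 shows that $P_U$ is not minimum. Taking $r_3$ to be a sufficiently large multiple of $L^2$ makes $U$ an $r_3$-reducible set, a contradiction. ∎
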